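\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\vre}{\varepsilon}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\Bad}{\mathrm{Bad}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Elementary bounds for uniformly badly approximable matrices]
{Elementary dimension bounds for uniformly badly approximable matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Broderick and Kleinbock estimated the Hausdorff dimension of the set of
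$m\times n$ matrices with approximation constant at least $c$, using Schmidt
games in one direction and exponential mixing in the other. We give a short
proof of both estimates, in the stronger form that the codimension lies between
two constant multiples of $c$. This order of magnitude is known from the work of
Simmons. Our argument uses nothing deeper than Minkowski's convex body theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix $m,n\in\N$, put $d=m+n$, and identify the space of real $m\times n$ matrices
with $\R^{mn}$. For a vector or a matrix, $\|\cdot\|$ is the largest absolute
value of an entry, so that $\|A\q\|\le n\|A\|\|\q\|$. Distances are taken in this
norm, cubes have sides parallel to the axes, and $|S|$ is the Lebesgue measure of
a set $S$.

\begin{defn}
For $c>0$, the set $\Bad_{m,n}(c)$ consists of the matrices $A$ such that
\[
\|\q\|^n\|A\q-\p\|^m\ge c\qquad\text{for all }\p\in\Z^m,\ \q\in\Z^n\ssm\{0\}.
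\]
A matrix is \emph{badly approximable} if it belongs to one of these sets.
\end{defn}

For $S\subset\R^D$ let $\codim S=D-\dim S$, where $\dim$ is Hausdorff dimension
and $\dim\varnothing=0$. A theorem of W.~Schmidt \cite{Sch} says that
$\codim\Bad_{m,n}(c)\to0$ as $c\to0$. For $m=n=1$, J.~Kurzweil \cite{Ku} showed
that the codimension has order $c$, and D.~Hensley \cite{H} found its
asymptotics. S.~Weil \cite{W} gave bounds for $n=1$. For arbitrary $m$ and $n$,
R.~Broderick and D.~Kleinbock \cite{BK} proved that for small $c$
\begin{equation}\label{BK}
k_2\,\frac{c}{\log(1/c)}\le\codim\Bad_{m,n}(c)\le k_1\,\frac{c^{1/p}}{\log(1/c)},
\end{equation}
where $k_1,k_2>0$ depend on $m,n$, and $p=p(m,n)\ge2$ is explicit, with
$p(m,1)=2m$ and $p(1,n)=2n^2$. We give elementary proofs of the following two
statements.

\begin{thm}\label{lower}
There is $k_1=k_1(m,n)$ such that $\codim\Bad_{m,n}(c)\le k_1c$ for $0<c\le1$.
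\end{thm}

\begin{thm}\label{upper}
There is $k_2=k_2(m,n)>0$ such that $\codim\Bad_{m,n}(c)\ge k_2c$ for $0<c\le1$.
\end{thm}

Since $c\log(1/c)\le2c^{1/2}$, together they give \eqref{BK} with $p=2$, and
hence with every larger $p$, for all $m$ and $n$. The codimension is bounded and
nondecreasing in $c$, so it is enough to prove the theorems for small $c$. They
hold for any norms on $\R^m$ and $\R^n$, because a change of norms alters $c$ by
a bounded factor.

The order of magnitude is not new. D.~Simmons \cite{Si}, whose definition allows
finitely many exceptional pairs $(\p,\q)$, proved that the codimension is
asymptotic to an explicit multiple of $c$. We do not recover his constant, and
our contribution lies in the proofs. The argument of \cite{BK} relies on a
quantitative version of Schmidt's winning strategy for linear forms and on
exponential mixing on the space of lattices. That of \cite{Si} makes rigorous the
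heuristic that different primitive vectors $(\p,\q)$ exclude nearly independent
sets of matrices. The recent winning theorem of C.~Wu \cite{Wu}, which contains
Schmidt's theorem, uses quantitative nondivergence. None of these tools is needed
here.

For Theorem \ref{lower} we construct a dyadic Cantor set, and we estimate the
loss at each step inside the cubes that were present about $\log(1/c)$ steps
earlier. The survival of such a cube means that a lattice attached to it has no
very short vector. After this delay, that fact alone bounds the number of
relevant pairs $(\p,\q)$ by a volume, and a union bound finishes the proof.
Inductions with delay come from Y.~Peres and W.~Schlag \cite{PS} and from
D.~Badziahin and S.~Velani \cite{BV}. R.~Fregoli \cite{F} combined the latter
framework with lattice point counting in a multiplicative problem for matrices,
and lattice point counting also underlies \cite{Si}.

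For Theorem \ref{upper} we show that, at a positive proportion of scales, a matrix
near $\Bad_{m,n}(c)$ can be moved into a hole of relative size about $c^{1/m}$.
This is a form of the mean porosity of P.~Koskela and S.~Rohde \cite{KR}. The
closest earlier argument is that of H.~Koivusalo and B.~Ward \cite{KW}, who
derived the case $n=1$ from Dirichlet's theorem and the dimension bound of
\cite{KR}. For general $n$, that bound would give a codimension of order only
$(c^{1/m})^{mn}=c^n$. We use the fact that the hole is reached by moving a single
column, and we replace the appeal to \cite{KR} by a short averaging argument.

Both proofs use the lattices of S.\,G.~Dani \cite{D}, normalized so that time $k$
corresponds to the scale $2^{-k}$. For an integer $k\ge0$ put
\[
\vv_k(A;\p,\q)=\big(2^{nk/d}(A\q-\p),\ 2^{-mk/d}\q\big)\in\R^m\times\R^n.
\]
As $(\p,\q)$ ranges over $\Z^d$, these vectors form a lattice $\Lambda_k(A)$ of
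covolume one. Let $\mu_k(A)$ be the least norm of a nonzero vector in it.
Minkowski's convex body theorem, applied to $[-1,1]^d$, gives $\mu_k(A)\le1$.
Nonzero vectors with $\q=0$ have norm at least $1$. If $\q\ne0$, then
$(\x,\y)=\vv_k(A;\p,\q)$ satisfies
\begin{equation}\label{xy}
\|\y\|^n\|\x\|^m=\|\q\|^n\|A\q-\p\|^m,\qquad
\frac{\|\x\|}{\|\y\|}=2^k\,\frac{\|A\q-\p\|}{\|\q\|}.
\end{equation}
From now on $0<c\le2^{-6}$, and
\begin{equation}\label{L}
\vre=c^{1/d},\qquad L=\lceil d\log_2(1/c)\rceil.
\end{equation}
Thus $L\ge6d$, and $cL\to0$ as $c\to0$.

\section{Lower estimates}

\subsection{Dimension estimates from a construction with delay}
By a \emph{$k$-cube} we mean a closed dyadic subcube of $[0,1]^D$ of side
$2^{-k}$. The next statement is a variant of \cite[Theorems 3 and 4]{BV}. The
induction in its proof is the one used there to show nonemptiness. We obtain the
dimension bound from the same induction by adding a hypothetical cover to the
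sets being avoided.

\begin{thm}\label{cantor}
Let $Z_1,Z_2,\ldots\subset\R^D$ and $0<\eta\le1/(6L)$. Suppose that for every
$k\ge1$, with $j=\max(k-L,0)$, the following holds: if a $j$-cube $Q$ is disjoint
from $Z_1\cup\dots\cup Z_j$, then the $k$-cubes in $Q$ that meet $Z_k$ have total
volume at most $\eta|Q|$. Then $S=[0,1]^D\ssm\bigcup_kZ_k$ satisfies
$\codim S\le6\eta$.
\end{thm}

\begin{proof}
Put $\theta=1-3\eta$ and $s=D+\log_2\theta$. Since $3\eta\le1/2$, we have
$s\ge D-6\eta$. Suppose that $\dim S<s$. Then $S$ is covered by countably many
cubes $W_i$ of sides $2^{-\ell_i}$, where $\ell_i\ge1$ are integers and
$\sum_i2^{-s\ell_i}\le3^{-D}\eta$. The $k$-cubes that meet some $W_i$ with
$\ell_i=k$ have total volume at most
\[
3^D\sum_{i:\,\ell_i=k}2^{-Dk}=3^D\theta^k\sum_{i:\,\ell_i=k}2^{-sk}\le\eta\theta^k.
\]

Let $F_0=[0,1]^D$, and let $F_k$ be the union of the $k$-cubes in $F_{k-1}$ that
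meet neither $Z_k$ nor any $W_i$ with $\ell_i=k$. With $j=\max(k-L,0)$, the
hypothesis applies to every $j$-cube of $F_j$, and $F_{k-1}\subset F_j$.
Therefore
\begin{equation}\label{rec}
|F_k|\ge|F_{k-1}|-\eta|F_j|-\eta\theta^k.
\end{equation}
We claim that $|F_k|\ge\theta|F_{k-1}|$ for all $k\ge1$. If this holds for all
smaller indices, then
\[
|F_{k-1}|\ge\theta^k\qquad\text{and}\qquad
|F_{k-1}|\ge\theta^L|F_j|\ge(1-3\eta L)|F_j|\ge\tfrac12|F_j|.
\]
So \eqref{rec} gives $|F_k|\ge(1-3\eta)|F_{k-1}|$, as claimed. The nested compact
sets $F_k$ are thus nonempty, and they have a common point. It lies in $S$ but in
no $W_i$, a contradiction.
\end{proof}

\subsection{A lower bound for $\dim\Bad_{m,n}(c)$}
To check the hypothesis of Theorem \ref{cantor} we need a standard rough count of
lattice points.

\begin{lem}\label{count}
Let $0<\rho\le1$, and let $\Lambda\subset\R^d$ be a lattice of covolume one whose
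nonzero vectors have norm at least $\rho$. If $R\ge\rho^{1-d}$, then at most
$(d+2)^dR^d$ points of $\Lambda$ have norm at most $R$.
\end{lem}

\begin{proof}
Suppose first that these points lie in a hyperplane. They are $\rho$-separated, so
a comparison of volumes of balls in that hyperplane bounds their number by
\[
(1+2R/\rho)^{d-1}\le(3R)^{d-1}\rho^{1-d}\le3^{d-1}R^d.
\]
Otherwise they include linearly independent vectors $\w_1,\dots,\w_d$. Every point
of $\R^d$ is congruent modulo $\Lambda$ to some $\sum t_i\w_i$ with
$|t_i|\le1/2$, so $\Lambda$ has a measurable fundamental domain inside
$[-dR/2,dR/2]^d$. Its translates by the points being counted are disjoint, have
volume one, and lie in a cube of side $(d+2)R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Every integer pair $(\p,\q)$ with $\q\ne0$ has a unique \emph{level} $k\ge1$,
defined by
\[
c\,2^{m(k-1)}\le\|\q\|^d<c\,2^{mk}.
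\]
Let $\Delta(\p,\q)=\{A:\|\q\|^n\|A\q-\p\|^m<c\}$, and let $Z_k$ be the union of
these sets over the pairs of level $k$. Then $\Bad_{m,n}(c)$ is the complement of
$\bigcup_kZ_k$. If $(\p,\q)$ has level $k$, then on $\Delta(\p,\q)$ we have
$\|A\q-\p\|^m<c\|\q\|^{-n}\le(2^{1-k}\|\q\|)^m$. Hence, for $0\le i\le k$,
\begin{equation}\label{near}
\|A\q-\p\|\le(n+2)2^{-i}\|\q\|\quad
\text{on every $i$-cube that meets }\Delta(\p,\q).
\end{equation}

Take $D=mn$, let $k$, $j$ and $Q$ be as in Theorem \ref{cantor}, and choose
$A_0\in Q$. Call a pair \emph{relevant} if it has level $k$ and $\Delta(\p,\q)$
meets $Q$.

\smallskip
\emph{The number of relevant pairs.} We have $\mu_j(A_0)\ge\vre$. Indeed, a
nonzero vector $\vv_j(A_0;\p,\q)$ of norm less than $\vre$ would have $\q\neq0$
and $\|\q\|^d<c\,2^{mj}$, and \eqref{xy} would give $A_0\in\Delta(\p,\q)$. This is
impossible, since $Q$ misses $Z_1\cup\dots\cup Z_j$.

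For a relevant pair, the vector $(\x,\y)=\vv_j(A_0;\p,\q)$ satisfies
$\|\y\|<\vre2^{m(k-j)/d}$. By \eqref{xy} and \eqref{near} with $i=j$, it also
satisfies $\|\x\|\le(n+2)\|\y\|$. So its norm is at most
\[
R=(n+2)\,\vre\,2^{m(k-j)/d}.
\]
If $j=k-L$, then $R\ge\vre2^{L/d}\ge\vre/c=\vre^{1-d}$, and Lemma \ref{count}
applies to $\Lambda_j(A_0)$ with $\rho=\vre$. Otherwise $j=0$, and
$\mu_0(A_0)\ge1$ because nonzero integer vectors have norm at least $1$. Then
either $R<1$ and no pair is relevant, or the lemma applies with $\rho=1$. In every
case the number of relevant pairs is at most
\begin{equation}\label{number}
(d+2)^dR^d=(d+2)^d(n+2)^d\,c\,2^{m(k-j)}.
\end{equation}

\smallskip
\emph{The loss caused by one pair.} Choose $h$ with $|q_h|=\|\q\|$. When the other
columns of $A$ are fixed, \eqref{near} with $i=k$ confines the $h$th column to a
cube of side $(2n+4)2^{-k}$ in $\R^m$. By Fubini's theorem, the $k$-cubes in $Q$
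that meet $\Delta(\p,\q)$ have total volume at most
\begin{equation}\label{loss}
(2n+4)^m\,2^{-m(k-j)}|Q|.
\end{equation}

The product of \eqref{number} and \eqref{loss} is $Cc|Q|$, where $C$ depends only
on $m$ and $n$. For small $c$ we have $Cc\le1/(6L)$. Theorem \ref{cantor} with
$\eta=Cc$ then gives $\codim\Bad_{m,n}(c)\le6Cc$.
\end{proof}

\section{Upper estimates}

Write $E=\Bad_{m,n}(c)$, which we may assume to be nonempty, and put
\[
\delta=c^{1/m}/n,\qquad U_k=\{A:\dist(A,E)<\delta2^{-k}\}\quad(k\ge0).
\]
Let $G_k$ be the closed set of matrices $A$ for which some $A'\notin U_k$ differs
from $A$ in at most one column and satisfies $\|A'-A\|\le2^{1-k}$. All these sets
are invariant under integer translations, and in this section $|\cdot|$ denotes
their measure in the torus $\R^{mn}/\Z^{mn}$. We first show that a matrix close to
$E$ lies in many of the sets $G_k$.

\begin{lem}\label{often}
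If $j\ge0$ and $A\in U_j$, then $A\in G_k$ for at least $L/(3d)$ of the indices
$k=j+1,\dots,j+L$.
\end{lem}

\begin{proof}
Let $(\x,\y)=\vv_k(A;\p,\q)$ be a shortest nonzero vector of $\Lambda_k(A)$. We
claim that $A\in G_k$ if $\|\x\|\le2\|\y\|$. In that case $\q\ne0$, and
$\|A\q-\p\|\le2^{1-k}\|\q\|$ by \eqref{xy}. Choose $h$ with $|q_h|=\|\q\|$ and
subtract $(A\q-\p)/q_h$ from the $h$th column of $A$. The resulting matrix $A'$
satisfies $\|A'-A\|\le2^{1-k}$ and $A'\q=\p$. Since $\|\y\|\le\mu_k(A)\le1$, we
have $\|\q\|^d\le2^{mk}$. So for every $B\in E$,
\[
c\le\|\q\|^n\|(B-A')\q\|^m\le\big(n2^k\|B-A'\|\big)^m.
\]
Thus $A'\notin U_k$, which proves the claim.

Now $\vv_{k-1}(A;\p,\q)=2^{-n/d}(\x,2\y)$. Hence
$\mu_{k-1}(A)\le2\cdot2^{-n/d}\mu_k(A)$ always, and by the claim the factor $2$
can be omitted when $A\notin G_k$. Let $N$ be the number of indices counted in the
lemma. Multiplying these inequalities, we get
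\begin{equation}\label{N}
\mu_j(A)\le2^{N-nL/d}\mu_{j+L}(A)\le2^{N-L/d}.
\end{equation}

On the other hand, there is $B\in E$ with $\|B-A\|\le2^{-j}/n$. For any vector
$(\x,\y)=\vv_j(A;\p,\q)$ with $\q\ne0$ we then have
$2^{nj/d}\|B\q-\p\|\le\|\x\|+\|\y\|$, and so
\[
c\le\|\q\|^n\|B\q-\p\|^m\le\|\y\|^n(\|\x\|+\|\y\|)^m\le\big(2\|(\x,\y)\|\big)^d.
\]
Therefore $\mu_j(A)\ge\vre/2$. Together with \eqref{N} and \eqref{L}, this gives
\[
N\ge\frac Ld-\frac{\log_2(1/c)}d-1\ge\frac L{2d}-1\ge\frac L{3d}.\qedhere
\]
\end{proof}

Next we show that membership in $G_k$ forces a loss of measure at step $k$.

\begin{lem}\label{shell}
Let $\kappa=n^{-1}(16n)^{-m}$. Then
$|U_k\ssm U_{k+1}|\ge\kappa c\,|U_{k+1}\cap G_k|$ for all $k\ge0$.
\end{lem}

\begin{proof}
Form a random matrix $H$ by choosing one of the $n$ columns uniformly, filling it
with a uniformly distributed vector in $[-2^{2-k},2^{2-k}]^m$, and setting the
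other columns equal to zero.

Let $A\in U_{k+1}\cap G_k$, with $A'$ as in the definition of $G_k$. By continuity,
the segment from $A$ to $A'$ contains a matrix $A''$ with
$\dist(A'',E)=\frac34\delta2^{-k}$. The open cube of side $\frac12\delta2^{-k}$
centered at $A''$ lies in $U_k\ssm U_{k+1}$. Since $A''$ differs from $A$ in only
one column, and by at most $2^{1-k}$, the matrix $A+H$ falls in this cube with
probability at least $n^{-1}(\delta/16)^m=\kappa c$. Translations preserve the
measure on the torus, so
\[
|U_k\ssm U_{k+1}|=\int\mathbb{P}\big(A+H\in U_k\ssm U_{k+1}\big)\,dA
\ge\kappa c\,|U_{k+1}\cap G_k|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Put $\sigma=\kappa c/(3d)$, and take $c$ so small that $\sigma L\le1$. The sets
$U_k$ decrease, so Lemmas \ref{shell} and \ref{often} give, for every $j\ge0$,
\[
|U_{j+1}|-|U_{j+L+1}|=\sum_{k=j+1}^{j+L}|U_k\ssm U_{k+1}|
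\ge\kappa c\sum_{k=j+1}^{j+L}|U_{j+L+1}\cap G_k|
\ge\sigma L\,|U_{j+L+1}|.
\]
As $1+\sigma L\ge2^{\sigma L}$, it follows that $|U_k|\le2^{-\sigma(k-1)}$ for
$k=1,L+1,2L+1,\dots$.

For such a $k$, put $r=\delta2^{-k}$ and choose a maximal $r$-separated subset of
the image of $E$ in the torus. The open cubes of side $r$ centered at its points
are disjoint and lie in $U_k$. So the number of points is at most
$r^{-mn}|U_k|\le(2/\delta)^\sigma r^{\sigma-mn}$. By maximality, the cubes of side
$2r$ with the same centers cover the image of $E$. Letting $k\to\infty$, we obtain
$\dim E\le mn-\sigma$, that is, $\codim E\ge\kappa c/(3d)$.
\end{proof}

\end{document}
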